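\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\rep}{\mathsf{rep}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[A geometric model for degenerations]{A geometric model for degenerations of modules over a gentle algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the surface model for the module category of a gentle algebra to the degeneration order. For a bipartite tiling, degeneration of families of modules, the Hom-order and smoothing of curves define the same partial order. For an arbitrary tiling the three orders agree once every curve is doubled, and an example shows that the doubling is necessary. We also give a finite criterion for degeneration of families which holds, without doubling, for every gentle algebra.
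\end{abstract}

\maketitle

\section*{Introduction}

Baur and Coelho Sim\~oes~\cite{BCS} realised every gentle algebra $A$ as the tiling algebra of a partial triangulation $\sP$ of a marked surface. Their model matches string modules with permissible arcs, bands with permissible closed curves, and irreducible morphisms with pivot moves. It has been extended to skew-gentle algebras~\cite{HZZ} and to string algebras~\cite{BCS2}.

The modules of a given dimension vector form a variety, and inclusion of orbit closures orders them. If $M$ degenerates to $N$, then $\dim\Hom(X,M)\leq\dim\Hom(X,N)$ for all $X$. The converse holds for representation-finite algebras~\cite{Z} and for tame quivers~\cite{Bo}, but not in general (see~\cite{R}). For gentle algebras, Marquardt~\cite{Ma} studied the families obtained by fixing strings and bands and letting the band parameters vary. She described them by Hom-dimensions and gave sufficient combinatorial conditions for one family to degenerate to another.

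In this article, we strengthen the bijections of~\cite[Theorem~2]{BCS} so that they take this order into account. A \emph{multicurve} $\Gamma$ is a finite multiset of classes of non-trivial permissible arcs and of closed curves corresponding to bands. Let $\cO_\Gamma$ be the associated family of modules. It is a single orbit if $\Gamma$ consists of arcs. For a permissible arc $c$, the number $h_c(\Gamma)=\dim\Hom(M(c),N)$ is the same for all $N\in\cO_\Gamma$, and it counts pairs of homotopic admissible segments~\cite[Section~3.3]{BCS}. A \emph{smoothing} either resolves a crossing or joins two ends across an angle of a tile (Definition~\ref{def:smooth}). The tiling is \emph{bipartite} if the arcs of $\sP$ form a bipartite graph. We prove the following.

\begin{thm}[Proposition~\ref{prop:smooth}, Theorems~\ref{thm:bip} and~\ref{thm:double}, and Section~\ref{sec:example}]\label{thmA}
Let $A$ be a gentle algebra and let $\Gamma,\Gamma'$ be multicurves with the same dimension vector. Consider the conditions:
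\begin{enumerate}
\item $\Gamma'$ is obtained from $\Gamma$ by a sequence of smoothings;
\item $\cO_\Gamma\subseteq\overline{\cO_{\Gamma'}}$;
\item $h_c(\Gamma')\leq h_c(\Gamma)$ for every permissible arc $c$.
\end{enumerate}
Then $(1)\Rightarrow(2)\Rightarrow(3)$, and the three conditions are equivalent if the tiling is bipartite. For every tiling, $(3)$ is equivalent to each of $(1)$ and $(2)$ for the pair $2\Gamma,2\Gamma'$. There is a gentle algebra with four vertices for which $(3)$ does not imply $(2)$.
\end{thm}

Numbering the points where $\Gamma$ meets each arc of $\sP$ turns every arrow into a partial permutation matrix. The ranks of the corner submatrices give an order $\leq$ on such numbered diagrams, and this order decides condition (2) for all tilings.

\begin{thm}[Theorem~\ref{thm:closure}]\label{thmB}
For every gentle algebra, $\overline{\cO_{\Gamma'}}$ is a union of families. Let $\delta'$ be the diagram of $\Gamma'$ with a sorted numbering (Definition~\ref{def:sorted}). Then $\cO_\Gamma\subseteq\overline{\cO_{\Gamma'}}$ if and only if the diagram of $\Gamma$ has a numbering $\delta$ with $\delta\leq\delta'$.
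\end{thm}

In particular, we obtain the orbit closure of every direct sum of string modules. Corollary~\ref{cor:string} gives an application to arbitrary string algebras. Two questions are not settled here. We do not describe the closure of a single orbit having band summands, and we do not prove $(2)\Rightarrow(1)$ without doubling for non-bipartite tilings.

Lemma~\ref{lem:tests} and the implication $(1)\Rightarrow(2)$ are close to the results of~\cite{Ma}; the new content is in the converses, the example and Theorem~\ref{thmB}. The two kinds of smoothing are modelled on the overlap and arrow extensions of~\cite{CPS}. Our use of flags follows the description of closure relations for $G$-stable pieces and zip strata~\cite{He,PWZ}; see also~\cite{BoR}. The implication $(3)\Rightarrow(1)$ is a routing statement in the spirit of Schrijver's homotopic circulation theorem~\cite{Sch}.

The paper has three sections. Section~\ref{sec:background} translates curves into diagrams. Section~\ref{sec:closures} proves Theorem~\ref{thmB}. Section~\ref{sec:model} proves Theorem~\ref{thmA} and ends with the example.

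\section{Tiling algebras: curves and diagrams}\label{sec:background}

Let $\kk$ be an algebraically closed field and $A=\kk Q/I$ a gentle algebra. Paths are read from left to right, and modules are finite dimensional right modules. Every module is a direct sum of string and band modules~\cite{BR}.

The arrows at a vertex $e$ can be distributed over two \emph{sides}, each having at most one incoming and one outgoing arrow, so that a path $\alpha\beta$ through $e$ lies in $I$ exactly when it enters and leaves on the same side. In a tiling, these are the two sides of the arc $e$. A string is a walk which changes side at every intermediate vertex. Each arrow joins two sides, so the sides are arranged in linear or cyclic \emph{chains}, which run along the borders of the tiles.

We call $A$ \emph{bipartite} if the two sides of each vertex can be named \emph{front} and \emph{back} so that every arrow joins a front and a back. For a bipartite tiling, orient all arcs from one colour to the other and take the left side as the front.

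By~\cite[Theorem~2]{BCS}, we may regard a multicurve as a multiset of strings and bands. The multicurve of a module contains one string for each string summand, and $n$ copies of a band $b$ for each summand $M(b,n,\varphi)$. We write $\cO_\Gamma$ for the set of points with multicurve $\Gamma$ in the variety $\rep(A,d)$ of representations of dimension vector $d$. There are finitely many multicurves for each $d$. The group $G=\prod_e\mathrm{GL}(d_e)$ acts on $\rep(A,d)$ by base change.

\begin{definition}
A \emph{diagram} $\delta$ of dimension vector $d$ consists of a set $Z_e$ of $d_e$ \emph{points} for each vertex $e$, and a partial injection $x\mapsto x\alpha$ from $Z_{s(\alpha)}$ to $Z_{t(\alpha)}$ for each arrow $\alpha$, such that $\im\alpha\cap\dom\beta=\emptyset$ whenever $\alpha\beta\in I$. The pairs $(x,x\alpha)$ are its \emph{links}. A \emph{numbering} identifies each $Z_e$ with $\{1,\dots,d_e\}$.
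\end{definition}

Points are intersections with arcs of $\sP$, and links are segments cutting angles. A point has at most one link on each side, so each component of $\delta$ spells a string or a power of a band. This gives a multicurve $\Gamma(\delta)$, where $b^n$ counts as $n$ copies of $b$. We call $\delta$ \emph{primitive} if no proper powers occur. Every multicurve has a unique primitive diagram up to isomorphism, which we call its diagram.

The diagram $\delta$ defines a module $M(\delta)\in\cO_{\Gamma(\delta)}$ having the points as a basis. If $\delta$ is primitive, then putting non-zero scalars on its links gives, up to isomorphism, the modules in $\cO_{\Gamma(\delta)}$ with diagonalisable monodromy. These are dense in $\cO_{\Gamma(\delta)}$.

The \emph{word} of a point $x$ on a side is obtained by leaving $x$ through that side and following the links. We record $+$ for a link traversed along its arrow, $-$ for one traversed against it, and $0,0,\dots$ once the component ends. Words are ordered lexicographically, with $-<0<+$. Geometrically, this is the order in which lifts of the curves to the universal cover diverge.

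\begin{definition}
A \emph{test} $c$ is a string, with vertices $e_0,\dots,e_m$, each of whose two ends is declared \emph{open} or \emph{zero}. A \emph{solution} of $c$ in a module $M$ is a tuple $(v_k)$ with $v_k\in M_{e_k}$, such that $v_k\alpha=v_l$ for each letter $\alpha$ of $c$ pointing from position $k$ to position $l$, and $v_k=0$ at each zero end. The dimension of the space of solutions is denoted by $h_c(M)$.
\end{definition}

The function $h_c$ is upper semicontinuous. The non-zero functions $h_c$ are exactly the functions $\dim\Hom(X,-)$ with $X$ a string module. Indeed, an open end may be prolonged by a maximal outgoing path. At a zero end we may delete the positions forced to vanish, which leaves the usual relation at the end of a string module. We therefore use tests in condition (3) of Theorem~\ref{thmA}. With this convention, our arguments do not need $A$ to be finite dimensional. The classification of modules in the infinite dimensional case is given in~\cite{CB}.

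Given $c$ and $\delta$, place a copy of $Z_{e_k}$ at each position $k$ and keep the links along the letters of $c$. The resulting components are the \emph{overlaps}. Each occupies an interval of positions. An end of an overlap is \emph{high} if it lies at a zero end of $c$, or if the next letter of $c$ points towards it. Otherwise it is \emph{low}.

\begin{lemma}\label{lem:tests}
For $M\in\cO_{\Gamma(\delta)}$, the number $h_c(M)$ counts the overlaps with two low ends. The numbers $h_c(\Gamma)$ determine $\Gamma$.
\end{lemma}
\begin{proof}
The equations for a solution split over the overlaps; for a band summand, the monodromy can be trivialised along each interval. On one overlap they say that the coefficients are equal, and that they vanish if there is a high end.

Fix a string and take the alternating sum of $h_c$ over the four choices of end conditions. An overlap which misses an end of the string cancels, so the sum counts the occurrences of the string in $\Gamma$. The occurrences of long strings determine the bands with their multiplicities. After subtracting these, we recover the strings of $\Gamma$ in order of decreasing length.
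\end{proof}

\section{Closures of families via rank conditions}\label{sec:closures}

At each vertex, let $F_i$ be the span of the first $i$ standard basis vectors. In a numbered diagram, $F_i$ also denotes the set of the first $i$ points. For $M\in\rep(A,d)$, put
\[
r^M_\alpha(i,j)=\dim\,(F_i\alpha+F_j)/F_j .
\]
For $M=M(\delta)$, this is $r^\delta_\alpha(i,j)=\#\{x\leq i\mid x\alpha>j\}$. We write $\delta\leq\delta'$ if $r^\delta\leq r^{\delta'}$, and we set
\[
X(\delta)=\{M\in\rep(A,d)\mid r^M\leq r^\delta\}.
\]
This set is closed and stable under a Borel subgroup of $G$. Hence $G\cdot X(\delta)$ is closed.

To \emph{exchange} two points on a side is to apply their transposition to the ends of the links on that side only. The result is again a diagram.

\begin{lemma}\label{lem:irred}
The variety $X(\delta)$ is irreducible.
\end{lemma}
\begin{proof}
We use induction on the sum of all values of $r^\delta$. On a side with incoming arrow $\alpha$ and outgoing arrow $\beta$, let $\eta(x)$ be $(-,x\alpha^{-1})$, $(0)$ or $(+,x\beta)$, according to the link of $x$. Order these values lexicographically.

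Suppose that $\eta$ is weakly increasing on every side. Then each arrow acts by a shift $x\mapsto x-k_\alpha$ from a final segment onto an initial segment. The rank conditions amount to $F_i\alpha\subseteq F_{i-k_\alpha}$, and they imply the relations of $A$. So $X(\delta)$ is a vector space.

Otherwise $\eta(i)>\eta(i+1)$ on some side. Let $\varepsilon$ be obtained by exchanging $i$ and $i+1$ there. Every module satisfies
\begin{gather*}
\max\{r_\alpha(k,i+1),\,r_\alpha(k,i-1)-1\}\leq r_\alpha(k,i)\leq\min\{r_\alpha(k,i+1)+1,\,r_\alpha(k,i-1)\},\\
\max\{r_\beta(i-1,j),\,r_\beta(i+1,j)-1\}\leq r_\beta(i,j)\leq\min\{r_\beta(i-1,j)+1,\,r_\beta(i+1,j)\}.
\end{gather*}
The diagram $\delta$ attains the upper bounds and $\varepsilon$ attains the lower bounds. The ranks not involving the index $i$ on this side are the same for both. Thus $\varepsilon<\delta$, and $X(\delta)$ is defined by those other ranks alone.

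Let $P$ be the parabolic subgroup fixing all $F_k$ with $k\neq i$. Let it act on this side only, by $\alpha\mapsto\alpha g$ and $\beta\mapsto g^{-1}\beta$. This action preserves the relations and $X(\delta)$. It suffices to show that $X(\delta)=P\cdot X(\varepsilon)$. For this, given $M\in X(\delta)$, we must choose $F_i$ on this side so that $M$ attains the lower bounds.

A subspace $U$ induces the subspace $((U\cap F_{i+1})+F_{i-1})/F_{i-1}$ of the plane $\Pi=F_{i+1}/F_{i-1}$. The subspaces $F_k\alpha$ and $\beta^{-1}F_j$ are totally ordered by inclusion, so they induce at most one line. Choose $F_i/F_{i-1}$ to be this line if it exists. Then the lower bounds are attained.

If $\alpha=\beta$ is a loop, make this choice using only $k,j\neq i$. Then $F_i\alpha$ induces the same subspace as one of $F_{i\pm1}\alpha$. Indeed, if $F_{i+1}\alpha$ induces all of $\Pi$, then so does $\ker\alpha$, and hence $F_{i+1}\alpha=F_{i-1}\alpha$. The argument for $\alpha^{-1}F_i$ is dual.
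\end{proof}

\begin{definition}\label{def:sorted}
Choose a first side at each vertex. The \emph{interleaved word} of a point is $a_1b_1a_2b_2\cdots$, where $a$ and $b$ are its words on the first and second sides. A numbering is \emph{sorted} if the interleaved words are weakly increasing at each vertex.
\end{definition}

Every diagram has a sorted numbering.

\begin{lemma}\label{lem:sorted}
If $\delta$ is sorted, then $h_c(M)\geq h_c(\Gamma(\delta))$ for all $M\in X(\delta)$ and all tests $c$. Moreover, $X(\delta)\subseteq\overline{\cO_{\Gamma(\delta)}}$.
\end{lemma}
\begin{proof}
Give each position $k$ of $c$ two words by reading along $c$, ending with $+\infty$ at an open end and with $-\infty$ at a zero end. The points of $Z_{e_k}$ whose interleaved word is smaller than that of $k$ form an initial segment $F_{j_k}$.

Consider the solutions with $v_k\in F_{j_k}$ for all $k$. The equation of a letter $\alpha\colon k\to l$ takes values in $F_{j_k}\alpha+F_{j_l}$. Therefore
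\[
h_c(M)\geq\sum_kj_k-\sum_{\alpha\colon k\to l}\bigl(j_l+r^\delta_\alpha(j_k,j_l)\bigr)-\sum_{\text{zero ends }k}j_k .
\]
For an overlap $O$, let $O^-$ consist of its points lying in the sets $F_{j_k}$. The right hand side is the sum over all $O$ of
\[
|O^-|-\#\{\text{links of $O$ meeting }O^-\}-\#\{\text{high ends of $O$ in }O^-\}.
\]
The comparison of interleaved words at a point of $O$ is decided by the nearer end of $O$, and by one of the two ends if the point is in the middle. The point lies in $O^-$ exactly when this end is low.

If both ends are low, then $O^-=O$ and the contribution is $1$. If both are high, then $O^-=\emptyset$ and the contribution is $0$. In the remaining case, $O^-$ is empty or is an interval containing the low end, and the contribution is again $0$. Lemma~\ref{lem:tests} now gives the inequality.

There are only finitely many multicurves of dimension vector $d$. Hence the conditions $h_c(M)\leq h_c(\Gamma(\delta))$, for all $c$, define an open subset of $X(\delta)$. It contains $M(\delta)$, so it is dense by Lemma~\ref{lem:irred}. By the first part and Lemma~\ref{lem:tests}, it is contained in $\cO_{\Gamma(\delta)}$.
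\end{proof}

\begin{theorem}\label{thm:closure}
Let $\delta'$ be the diagram of $\Gamma'$ with a sorted numbering. Then $\overline{\cO_{\Gamma'}}=G\cdot X(\delta')$. A module $N\in\cO_\Gamma$ lies in this set if and only if the diagram of $\Gamma$ has a numbering $\delta$ with $\delta\leq\delta'$.
\end{theorem}
\begin{proof}
Suppose that $\delta\leq\delta'$. Scalars on the links do not affect ranks, so the closed set $G\cdot X(\delta')$ contains a dense subset of $\cO_\Gamma$, and hence all of it. Taking $\delta=\delta'$ and using Lemma~\ref{lem:sorted} gives the first assertion.

Conversely, let $N\in G\cdot X(\delta')$, so that $N$ carries flags $F$ satisfying the rank conditions. Let $\delta$ be the diagram of $\Gamma$. We use leading terms, as in the grading arguments for quiver Grassmannians (cf.~\cite{Ha}). Fix a total order on the free group on $Q_1$ which is invariant under left and right multiplication~\cite{CR}, and orient the components of $\delta$. Label a point of a string by the walk leading to it from the start. Label a point of a band by the rotation of the band based at that point. Labels within a component are distinct, and following a link multiplies or conjugates the label by the arrow.

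Order the points at each vertex first by component and then by label. All partial injections of $\delta$ are increasing for this order. Put the monodromies of $N$ in triangular form. Then $N$ has the points as a basis, and an arrow $\alpha$ sends $x\in\dom\alpha$ to a non-zero multiple of $x\alpha$ plus lower terms. It sends the other points to zero.

Let $L_i$ be the set of leading points of vectors in $F_i$. These sets are nested and $|L_i|=i$, so they define a numbering of $\delta$. For each $x\in L_i\cap\dom\alpha$ with $x\alpha\notin L_j$, choose a vector in $F_i$ with leading point $x$. The images of these vectors have distinct leading points outside $L_j$, so they are independent modulo $F_j$. Hence $r^\delta\leq r^{\delta'}$.
\end{proof}

\section{The geometric model of the degeneration order}\label{sec:model}

\subsection{Smoothings}

\begin{definition}\label{def:smooth}
A \emph{crossing} of a diagram is a pair of points $x,y\in Z_e$ such that the word of $x$ is strictly smaller than that of $y$ on both sides. A \emph{smoothing} is one of the following operations.
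\begin{enumerate}
\item Exchange the two points of a crossing on one side.
\item Add a link between two points which have no link on the respective sides of an arrow.
\end{enumerate}
If $\delta_1$ is a smoothing of $\delta$, we call $\Gamma(\delta_1)$ a smoothing of $\Gamma(\delta)$.
\end{definition}

At a crossing, the curve through $x$ leaves the curve through $y$ on the same hand whichever way one travels, so their lifts do cross. Operation (1) is the resolution which preserves all intersections with $\sP$. Exchanging on both sides only renames the points, so the choice of side is immaterial.

\begin{lemma}\label{lem:words}
Exchanging $x$ and $y$ on one side does not change the order relation between their words on the other side.
\end{lemma}
\begin{proof}
Follow the links from $x$ and from $y$ through the other side, until they first return to $\{x,y\}$. These two routes are the same before and after the exchange. If neither returns, the words do not change.

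Suppose a route returns through the unexchanged side. No string is its own inverse, so it joins $x$ and $y$. The two routes then spell distinct strings $u$ and $u^{-1}$ of equal length, and these decide the comparison.

Otherwise all returns are through the exchanged side. If only one route returns, after reading $u$, the pair of words is $(u^\infty,b)$ in one diagram and $(ub,b)$ in the other. If both return, after reading $u$ and $v$, the pairs are $(u^\infty,v^\infty)$ and $((uv)^\infty,(vu)^\infty)$. In either case the two pairs compare in the same way.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $\Gamma_1$ is a smoothing of $\Gamma$, then $\cO_\Gamma\subseteq\overline{\cO_{\Gamma_1}}$.
\end{proposition}
\begin{proof}
Let $\delta_1$ be a smoothing of $\delta$, and give $\delta_1$ a sorted numbering. By Lemma~\ref{lem:sorted} and Theorem~\ref{thm:closure}, it suffices to find $\delta_2\leq\delta_1$ isomorphic to $\delta$. For operation (2), delete the new link.

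For operation (1), Lemma~\ref{lem:words} shows that in $\delta_1$ the word of $x$ is smaller than that of $y$ on one side and larger on the other. Follow $x$ and $y$ in both directions for as long as their links are parallel. We obtain pairs $(x_k,y_k)$ for $p\leq k\leq q$. On the outer sides, $x_p$ has a smaller first symbol than $y_p$, and $x_q$ has a larger one than $y_q$. Exchanging at either end of two parallel links has the same effect. Hence exchanging any of these pairs, on either side, gives a diagram isomorphic to $\delta$.

If $x_p>y_p$ or $x_q<y_q$ in the numbering, exchange this pair on its outer side. This only raises sources and lowers targets of links. Otherwise $x_k<y_k$ and $x_{k+1}>y_{k+1}$ for some $k$, and we exchange so as to remove this inversion. In each case no rank increases.
\end{proof}

This proves $(1)\Rightarrow(2)$ in Theorem~\ref{thmA}. Semicontinuity gives $(2)\Rightarrow(3)$.

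\subsection{Sorting along a tile}

Let $w$ be a permutation of a finite interval, or an element of an affine symmetric group acting on $\mathbb Z$. Put
\[
\sigma(p,q)=\#\{x\leq p\mid w(x)>q\},\qquad \rho(p,q)=\#\{x>p\mid w(x)\leq q\}=\sigma(p,q)+q-p.
\]
Fix a reduced expression for $w$ and place a token at each position. A \emph{run} goes through the expression, and either performs or skips each adjacent transposition. In the affine case, all translates of a transposition are treated together.

Let $Y$ be a set of tokens. In the affine case, assume that it contains all tokens far to the left and none far to the right. Let $n(p)$ and $n^*(p)$ count the tokens of $Y$ at positions $\leq p$ before and after the run. In the affine case we normalise both counts to equal $p$ far to the left. The following lemma is a form of the min-plus description of the Demazure product (cf.~\cite{T}).

\begin{lemma}\label{lem:run}
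\begin{enumerate}
\item A run moves at most $\sigma(p,q)$ tokens from positions $\leq p$ to positions $>q$, and at most $\rho(p,q)$ tokens from positions $>p$ to positions $\leq q$.
\item If every step involving exactly one token of $Y$ leaves that token on the left, then $n^*(q)=\min_p\,(n(p)+\rho(p,q))$.
\item If every such step leaves it on the right, then $n^*(q)=\max_p\,(n(p)-\sigma(p,q))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statements hold for $w=1$. Appending the transposition of $k$ and $k+1$ to a reduced expression, so that it stays reduced, replaces $\sigma(p,k)$ by $\min\{\sigma(p,k-1),\sigma(p,k+1)+1\}$ and changes nothing else. For any permutation, this minimum is an upper bound for $\sigma(p,k)$. This gives (1) by induction. In (3), the step replaces $n^*(k)$ by $\max\{n^*(k-1),n^*(k+1)-1\}$, which is the matching recursion. Finally, (2) follows in the same way from $\min\{n^*(k-1)+1,n^*(k+1)\}$.
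\end{proof}

For the rest of this subsection, $A$ is bipartite, $\delta'$ is a numbered diagram with rank function $r'$, and $\delta$ is a primitive diagram of the same dimension vector. We assume that
\begin{equation}\label{eq:hyp}
h_c(\Gamma(\delta'))\leq h_c(\Gamma(\delta))\quad\text{for all tests }c.
\end{equation}
We shall construct a numbering of $\delta$ with $\delta\leq\delta'$.

Order each set $Z_e$ of points of $\delta$ by increasing front word, then by decreasing back word, and then by a fixed order of the components. Call this order $\prec$. It is total, because distinct points of $Z_e$ in one component have distinct front words. It is preserved by parallel links.

Consider a chain of sides, unrolled periodically if it is cyclic. Give each side, belonging to a vertex $e$, a \emph{block} of $d_e$ consecutive positions, and order the blocks along the arrows. Front and back blocks alternate. The links of $\delta'$ define an involution $w$ of the positions, fixing the unlinked ones. In the cyclic case $w$ lies in the affine symmetric group. Fix a reduced expression for $w$.

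The tokens starting in a block are the points of $\delta$ on that side. The \emph{destination} $z^*$ of a token $z$ is the point linked to it on this side, or $z$ itself if there is no link. Thus $z^*$ lies in the same block or in an adjacent one. We order the tokens in two ways.
\begin{itemize}
\item The \emph{backward preorder} compares starting blocks. Within a front block it compares back words. Tokens starting in the same back block are tied.
\item The \emph{forward order} compares the blocks of the destinations. Within a back block it compares the destinations by $\prec$. Within a front block it is opposite to the backward preorder, with ties broken in a fixed periodic way.
\end{itemize}

Given a numbering of $\delta$, arrange each front block by this numbering and each back block in increasing forward order. Perform the run in which every step puts its two tokens in increasing forward order. We call this procedure, carried out on all chains, a \emph{pass}.

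The pass \emph{succeeds} if every token ends in the block of its destination. In that case, give each point $z^*$ of a back block the final position of $z$. Every vertex has one back side, so this is a new numbering of $\delta$.

\begin{proposition}\label{prop:fixed}
There is a numbering of $\delta$ for which the pass succeeds and returns the same numbering. It can be chosen so that, whenever $x$ is numbered before $y$ and $x\succ y$, the back word of $x$ is at most that of $y$.
\end{proposition}
\begin{proof}
\emph{Step 1: the effect of a pass.} Let $\beta$ and $\gamma$ be the incoming and outgoing arrows on the back of $e$. Let $C$ be the block of this side, and let $L$ and $R$ be its neighbours. A missing arrow is regarded as coming from, or going to, a vertex of dimension zero.

Let $Y\subseteq Z_e$ be an initial segment for $\prec$. Then $Y\gamma$ is an initial segment, and so is
\[
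\beta^{-1}Y=\{x\mid x\notin\dom\beta\text{ or }x\beta\in Y\}.
\]
Apply Lemma~\ref{lem:run}(2) to the tokens whose destination lies in $Y\subseteq C$ or before $C$. Let $q_0$ be the last position before $C$, and put $\Phi(j,Y)=n^*(q_0+j)-q_0$.

As a function of $p$, the sum $n(p)+\rho(p,q_0+j)$ is constant before $L$ and after $R$. On $C$ it first weakly increases and then weakly decreases, since the chosen tokens come first there. So its minimum is attained in $L$ or $R$, boundaries included. Evaluating it, we find that $\Phi(j,Y)$ is the minimum over all $i$ of the numbers
\begin{equation}\label{eq:phi}
|F_i\cap\beta^{-1}Y|+j-i+r'_\beta(i,j)\quad\text{and}\quad |Y\setminus\dom\gamma|+|F_i\cap Y\gamma|+r'_\gamma(j,i).
\end{equation}
The pass succeeds if $\Phi(0,\emptyset)\geq0$ and $\Phi(d_e,Z_e)\geq d_e$ for all $e$. The new numbering then has $|F_j\cap Y|=\Phi(j,Y)$.

\emph{Step 2: an invariant.} Let $t$ be a test starting at $e$, with this end open. Let $H(j,t)$ be the dimension of the space of its solutions in $M(\delta)$ with $v_0\in F_j$. Define $H'(j,t)$ in the same way for $M(\delta')$. We have
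\[
H(j,t)=H(0,t)+|F_j\cap Y_t|,
\]
where $Y_t$ consists of the points whose word in the direction of $t$ is smaller than that of $t$. The numbers $H(0,t)$ and $H(d_e,t)$ are values of functions $h_c$. Consider the condition
\begin{equation}\label{eq:inv}
H(j,t)\geq H'(j,t)\quad\text{for all $j$ and all $t$ leaving through a front side.}
\end{equation}
For the numbering given by $\prec$, we have $H(j,t)=\min\{H(0,t)+j,H(d_e,t)\}$. So this numbering satisfies~\eqref{eq:inv}, by~\eqref{eq:hyp}. At the added vertices of dimension zero, \eqref{eq:inv} is always an instance of~\eqref{eq:hyp}.

Suppose a numbering satisfies~\eqref{eq:inv}. Take $Y=Y_t$ in~\eqref{eq:phi} and add $H(0,t)$. The two numbers become
\[
H(i,\beta t)+j-i+r'_\beta(i,j)\quad\text{and}\quad H(i,\gamma^{-1}t)+r'_\gamma(j,i).
\]
With $H'$ in place of $H$, each is an upper bound for $H'(j,t)$. For the first, the solutions of $t$ with $v_0\in F_i\beta$ have dimension $H'(i,\beta t)-i+\dim F_i\beta$. Enlarging $F_i\beta$ to $F_i\beta+F_j$ adds at most $j+r'_\beta(i,j)-\dim F_i\beta$. For the second, the condition $v_0\gamma\in F_i$ has codimension at most $r'_\gamma(j,i)$ among the solutions with $v_0\in F_j$. Therefore
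\[
H(0,t)+\Phi(j,Y_t)\geq H'(j,t).
\]
The tests of length zero have $H(0,t)=0$, and $Y_t$ equal to $\emptyset$ or $Z_e$. They show that the pass succeeds. The same inequality then shows that the new numbering satisfies~\eqref{eq:inv}.

\emph{Step 3: iteration.} Start with the numbering given by $\prec$ and repeat the pass. Initially every number $|F_j\cap Y|$, with $Y$ an initial segment, is as large as possible. The expressions~\eqref{eq:phi} are monotone in these numbers. So they weakly decrease at each pass and eventually stabilise. Since they determine the numbering, we reach a fixed numbering.

The last assertion holds trivially at the start. If it holds before a pass, then the initial arrangement has the following property:
\begin{equation}\label{eq:P}
\parbox{.82\textwidth}{if $z$ is to the left of $z'$ and larger in the forward order, then $z\leq z'$ in the backward preorder.}
\end{equation}
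A pass creates no inversions of the forward order, so~\eqref{eq:P} holds throughout it. For tokens with destinations in one back block, the backward preorder is the order of the back words of the destinations. Hence the assertion holds after the pass.
\end{proof}

For a fixed numbering, every link of $\delta$ is traced by a token from its end in a front block to its end in a back block. So Lemma~\ref{lem:run}(1) gives $\delta\leq\delta'$. The skipped steps give more.

\begin{proposition}\label{prop:step}
If $\Gamma(\delta)\neq\Gamma(\delta')$, then $\delta$ has a smoothing $\delta_1$ which admits a numbering with $\delta_1\leq\delta'$.
\end{proposition}
\begin{proof}
Consider the pass for the numbering of Proposition~\ref{prop:fixed}.

\emph{Case 1: some skipped step has a left token $z$ which is strictly smaller than its right token $z'$ in the backward preorder.}

Perform this step too, and keep all other decisions. This exchanges the final positions of $z$ and $z'$. Let $k\leq k'$ be their starting blocks, and $l\leq l'$ the blocks of their destinations. If $l=l'$, the way we broke ties shows that this is a back block, and that $z^*$ has a strictly smaller front word than $z'^*$.

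If $k=k'$, this is a front block and $(z,z')$ is a crossing. If $l=l'$, then $(z^*,z'^*)$ is a crossing. In these cases let $\delta_1$ be its resolution.

Suppose that $k<k'$ and $l<l'$. By Lemma~\ref{lem:run}(1), no run moves a token by more than one block. Hence $l'\leq k+1\leq k'\leq l+1\leq l'$, so that $l=k$ and $l'=k'=k+1$. Thus $z$ and $z'$ are unlinked points on adjacent sides, and we let $\delta_1$ join them.

In each case the modified run traces all links of $\delta_1$ in this chain. So $\delta_1\leq\delta'$ by Lemma~\ref{lem:run}(1).

\emph{Case 2: there is no such step.}

By assumption and by~\eqref{eq:P}, every step leaves its two tokens in weakly decreasing backward preorder. So Lemma~\ref{lem:run}(3) applies to every initial segment of that preorder. We show by induction on length that $H(j,t)\leq H'(j,t)$ for all tests $t$ leaving through a back side. In length zero we have equality. Keep the notation $\beta,\gamma,L,C,R$ from above.

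Let $t=\beta^{-1}s$. Apply the lemma, with $q=q_0+j$, to the tokens starting before $L$ or in $Y_s\subseteq L$. The function $n(p)-\sigma(p,q)$ weakly increases before $L$ and weakly decreases after it. The lemma therefore reads
\[
H(j,\beta^{-1}s)=\max_i\,\bigl(H(i,s)-r'_\beta(i,j)\bigr).
\]
Let $t=\gamma s$. Using the tokens starting before $R$ or in $Y_s\subseteq R$, we obtain in the same way
\[
H(j,\gamma s)=\max_i\,\bigl(H(i,s)+j-i-r'_\gamma(j,i)\bigr).
\]
With $H'$ in place of $H$, both formulas hold with $\geq$. For the first, impose $v_0\beta\in F_j$ on the solutions of $s$ with $v_0\in F_i$. For the second, pair such solutions with vectors $y\in F_j$ and impose $y\gamma=v_0$. This equation takes values in a space of dimension $i+r'_\gamma(j,i)$. The induction is complete.

Every test leaves one of its ends through a back side. Taking $j=0$ and $j=d_e$ gives the reverse of~\eqref{eq:hyp}. So $\Gamma(\delta)=\Gamma(\delta')$ by Lemma~\ref{lem:tests}, and Case 2 does not occur.
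\end{proof}

\subsection{Comparing the three orders}

\begin{theorem}\label{thm:bip}
If $A$ is bipartite, then conditions $(1)$, $(2)$ and $(3)$ of Theorem~\ref{thmA} are equivalent.
\end{theorem}
\begin{proof}
Assume (3), with $\Gamma\neq\Gamma'$. Apply Proposition~\ref{prop:step} to the diagram $\delta$ of $\Gamma$ and a sorted diagram $\delta'$ of $\Gamma'$. We get a smoothing $\Gamma_1$ of $\Gamma$. By Lemma~\ref{lem:sorted} and Proposition~\ref{prop:smooth},
\[
h_c(\Gamma')\leq h_c(\Gamma_1)\leq h_c(\Gamma)\quad\text{for all }c.
\]

We check that $\Gamma_1\neq\Gamma$. Joining ends changes the number of links. Resolving a crossing within one component replaces it by shorter ones, and resolving a crossing of a string with a band removes that band. For the other cases, read all components towards their front sides. Two bands $u,v$ are replaced by $uv$, which gives the same multicurve only if $u=v$. Two strings $ab,a'b'$ are replaced by $ab',a'b$, which gives the same multicurve only if $a=a'$ or $b=b'$. None of these equalities holds at a crossing.

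By Lemma~\ref{lem:tests}, some $h_c$ strictly decreases. There are finitely many multicurves of the given dimension vector, so repeating the argument leads to $\Gamma'$.
\end{proof}

For general $A$, let $\widetilde Q$ have a vertex $(e,s)$ for each side $s$ of each vertex $e$, and write $\bar s$ for the other side. An arrow from side $s$ of $e$ to side $s'$ of $e'$ has two lifts,
\[
(e,s)\to(e',\bar s')\quad\text{and}\quad(e,\bar s)\to(e',s').
\]
Lifting the relations gives a gentle algebra $\widetilde A$. It is bipartite, with $s$ as the front of $(e,s)$. A diagram $\delta$ lifts to a diagram $\widetilde\delta$ having a copy of $Z_e$ at both vertices over $e$. A test for $\widetilde A$ has the same value on $\widetilde\delta$ as its image has on $\delta$, and every test for $A$ is such an image.

\begin{theorem}\label{thm:double}
For every gentle algebra, condition $(3)$ of Theorem~\ref{thmA} for $\Gamma,\Gamma'$ is equivalent to each of the conditions $(1)$ and $(2)$ for $2\Gamma,2\Gamma'$.
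\end{theorem}
\begin{proof}
Since $h_c(2\Gamma)=2h_c(\Gamma)$, it remains to deduce (1) for the doubles from (3). Let $\delta,\delta'$ be the diagrams of $\Gamma,\Gamma'$. By Theorem~\ref{thm:bip}, a sequence of smoothings leads from $\Gamma(\widetilde\delta)$ to $\Gamma(\widetilde{\delta'})$.

Push diagrams forward by taking the disjoint union of the points at $(e,s)$ and $(e,\bar s)$. This preserves words, so it takes smoothings to smoothings. Each component of $\delta$ has two lifts, one for each direction. Hence $\widetilde\delta$ pushes forward to two copies of $\delta$, and similarly for $\delta'$.
\end{proof}

\begin{corollary}\label{cor:string}
Let $B$ be a string algebra, $M$ a direct sum of string modules, and $N$ a module with the same dimension vector. Then $\dim\Hom(X,M)\leq\dim\Hom(X,N)$ for all $X$ if and only if $M\oplus M$ degenerates to $N\oplus N$.
\end{corollary}
\begin{proof}
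Write $B$ as a monomial quotient of a possibly infinite dimensional gentle algebra $A$; see~\cite{BCS2}. Then $\rep(B,2d)$ is closed in $\rep(A,2d)$, and the family of $M\oplus M$ is its orbit. On $B$-modules, each $h_c$ has the form $\dim\Hom(X,-)$. Now apply Theorem~\ref{thm:double}. The converse follows from semicontinuity.
\end{proof}

If $A$ can be chosen bipartite, the same inequalities hold if and only if $M$ degenerates to $N$. This applies, for instance, to the Gelfand--Ponomarev algebras $\kk[x,y]/(xy,x^a,y^b)$.

\subsection{Example}\label{sec:example}

We show that the doubling in Theorem~\ref{thm:double} and Corollary~\ref{cor:string} cannot be omitted. Take the quiver
\[
1\xrightarrow{\ \alpha\ }2\xleftarrow{\ \beta\ }3\xrightarrow{\ \gamma\ }4,
\]
add loops $\varepsilon$ at $1$ and $\zeta$ at $4$, and impose $\varepsilon^2=\zeta^2=0$. This defines a gentle algebra. Put
\[
Z_1=\{p,u,v,q\},\quad Z_2=\{u,v,q\},\quad Z_3=\{p',u,v\},\quad Z_4=\{p',u,v,q'\}.
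\]
Let $\alpha,\beta,\gamma$ link the points with equal names. We define two diagrams by their links along the loops:
\[
\begin{array}{lll}
\delta'\colon&\varepsilon\colon p\mapsto u,\ v\mapsto q,&\zeta\colon p'\mapsto u,\ v\mapsto q';\\
\delta\colon&\varepsilon\colon q\mapsto p,\ v\mapsto u,&\zeta\colon q'\mapsto p',\ u\mapsto v.
\end{array}
\]
Write $z=\alpha\beta^{-1}\gamma$. Then $\Gamma'=\Gamma(\delta')$ consists of the strings $\varepsilon z\zeta^{-1}\gamma^{-1}$ and $\alpha^{-1}\varepsilon^{-1}z\zeta$. The multicurve $\Gamma=\Gamma(\delta)$ consists of the band $\varepsilon z\zeta z^{-1}$ and the strings $\varepsilon^{-1}\alpha$ and $\gamma\zeta^{-1}$.

The quiver $\widetilde Q$ has two sheets containing the lifts of $\alpha,\beta,\gamma$, and the lifts of the loops pass from one sheet to the other. Number the lifted diagrams as follows.
\[
\begin{array}{l|cccc}
&1&2&3&4\\\hline
\delta'\text{, both sheets}&p,u,q,v&u,v,q&p',u,v&u,p',v,q'\\
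\delta\text{, first sheet}&p,u,q,v&u,v,q&p',u,v&p',u,v,q'\\
\delta\text{, second sheet}&p,v,u,q&v,u,q&p',v,u&v,p',u,q'
\end{array}
\]
The first row is sorted, if the first sides at $1,2,3,4$ are those of $\alpha,\beta,\beta,\gamma$. Writing $ij$ for a link $i\mapsto j$, the arrows starting on each sheet act as follows.
\[
\begin{array}{l|ccccc}
&\varepsilon&\alpha&\beta&\gamma&\zeta\\\hline
\delta'\text{, both sheets}&12,43&21,33,42&21,32&12,21,33&21,34\\
\delta\text{, first sheet}&31,43&21,33,42&21,32&11,22,33&21,42\\
\delta\text{, second sheet}&22,41&21,32,43&21,32&12,21,33&41,33
\end{array}
\]
The lower rows arise from the first by raising sources, lowering targets and removing inversions. So $\widetilde\delta\leq\widetilde{\delta'}$, and Lemma~\ref{lem:sorted} gives $h_c(\Gamma')\leq h_c(\Gamma)$ for all $c$.

The first string of $\Gamma'$ gives a submodule of $M(\delta')$ of dimension vector $(2,1,2,2)$. Having such a submodule is a closed condition. Suppose that $M(\delta)$ has one, say $U$.

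The kernels of $\alpha$ and $\beta$ are spanned by $p$ and $p'$, and $\gamma$ is injective. Hence $U_2$ is spanned by a non-zero vector $t\in\langle u,v\rangle$, and we have $U_1=\langle p,t\rangle$ and $U_4=\langle p',t\rangle$. Stability under $\varepsilon$ forces $t\in\langle u\rangle$, while stability under $\zeta$ forces $t\in\langle v\rangle$. This is a contradiction.

Thus $M(\delta')$ does not degenerate to $M(\delta)$, although $M(\delta')^{\oplus2}$ degenerates to $M(\delta)^{\oplus2}$. This completes the proof of Theorem~\ref{thmA}.

\end{document}
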